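\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Go}{\Gamma^\circ}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title[The elliptic Bailey lemma for Seifert manifolds]
{The elliptic Bailey lemma and the Yang-Baxter equation for Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic beta integral is evaluated for every closed oriented Seifert manifold with an
orientable base, of any genus, Euler number and number of exceptional fibres. It gives a Bailey
lemma, an operator star-triangle relation with an inversion formula, and a solution of the
Yang-Baxter equation. The rarefied versions of these results correspond to genus zero and at most
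two exceptional fibres.
\end{abstract}

\maketitle

\section{Introduction}

A Bailey lemma produces, from one pair of functions related by a linear transform, an infinite
chain of such pairs. Its elliptic version for integrals is due to Spiridonov \cite{bailey}. The
transform is built from his elliptic beta integral \cite{beta}, and it was inverted in \cite{SW}.
Derkachov and Spiridonov \cite{DS} recognized the lemma as an operator form of the star-triangle
relation, whose functional form underlies the lattice model of Bazhanov and Sergeev \cite{BS}. They
derived from it an integral operator solving the Yang-Baxter equation.

In gauge theory these identities belong to $S^3\times S^1$, and one may ask which manifolds can
replace the sphere. For one family of lens spaces there is the rarefied beta integral of Kels
\cite{kels}, extended to half-integer discrete variables in \cite{rare,KY}. Spiridonov \cite{S}
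obtained the corresponding Bailey lemma, inversion formula and R-operator. A beta integral and a
star-triangle relation for a second family of lens spaces were recently given in \cite{CGS}.
Supersymmetry, however, allows general Seifert manifolds. For circle bundles over a smooth surface,
Closset, Kim and Willett \cite{CKW} wrote the index as a sum over Bethe roots and reduced the
relevant duality to identities at these roots. The one they left open was proved in \cite{GKY}.
Exceptional fibres were treated for three-dimensional theories in \cite{CKW3}. Since the Bethe roots
move with the integrand, such sums do not by themselves define the linear operators needed for a
Bailey lemma.

In this paper we extend the Bailey lemma, the inversion formula and the R-operator of \cite{S} to
all closed oriented Seifert manifolds with an orientable base. These include all Brieskorn homology
spheres and the three-torus. The main new object is a linear functional, determined by the Seifert
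data, which replaces the sum of contour integrals. It consists of a contour integral and finitely
many residues at fixed points, with coefficients given by Gregory's summation formula. In genus $g$
a spin also acquires $2g$ anticommuting components. Theorem \ref{T1} evaluates the beta integral,
Theorem \ref{T2} is the Bailey lemma, and Theorem \ref{T3} is the Yang-Baxter equation, which we
prove as an identity between integral kernels.

Several ideas are borrowed. The passage to Bethe roots and the factorization of the Bethe equation
come from \cite{CKW,BM}, and the telescoping argument from \cite{short}. For $S^3$, a proof of the
beta integral along these lines, including a pairwise cancellation at the half-periods, is given in
\cite{GKY}. The anticommuting variables model the fermionic zero modes of \cite{BZ,CKW}. Residue
corrections to a contour integral also occur in Chern-Simons theory on Seifert spheres \cite{LR}.
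The proofs below use only classical facts about elliptic functions.

We now fix notation. Let $\sigma$ be the Weierstrass function of a lattice $\Lambda\subset\C$, and
let $\zeta=\sigma'/\sigma$. For $\Omega\in\Lambda$,
\begin{equation}\label{sig}
\sigma(u+\Omega)=\pm e^{H(u+\Omega/2)}\sigma(u),\qquad \zeta(u+\Omega)=\zeta(u)+H,
\end{equation}
where $H$ is additive in $\Omega$, and the sign is $+$ exactly for $\Omega\in2\Lambda$. We write
$f(a\pm b)=f(a+b)f(a-b)$, and $f(a\pm b\pm c)$ for the product of four factors. For $m<0$ we put
$\prod_{l=0}^{m-1}=1/\prod_{l=m}^{-1}$. ``Generic'' means outside a countable union of proper
analytic subsets.

Let $k=4$ or $6$ and $p_1+\dots+p_k=0$. By \eqref{sig},
\begin{equation}\label{Psi}
\Psi(z)=\frac{\prod_a\sigma(p_a+z)-\prod_a\sigma(p_a-z)}{\sigma(2z)}
\end{equation}
is an even entire function with the multipliers of $\sigma(z)^{k-4}$, and
$\Psi(p_a)=\prod_{b\ne a}\sigma(p_a+p_b)$. For $k=4$ it is therefore constant. For $k=6$ it lies in a
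two-dimensional space, so that
\begin{equation}\label{interp}
\Psi(z)=C\sigma(z\pm v),\qquad
\sigma(p_1\pm p_2)\Psi(z)=\Psi(p_2)\sigma(p_1\pm z)-\Psi(p_1)\sigma(p_2\pm z).
\end{equation}
For generic $p_a$ the point $v$ differs from all $\pm p_a$ modulo $\Lambda$. It is also not a
half-period, since $v=\pm p_1$ when $p_2=-p_1$.

\section{Seifert elliptic gamma function}

Fix integers $g,n\ge0$, $r_0=1$, $r_1,\dots,r_n\ge1$, and a homomorphism
$\lambda=(\lambda_0,\dots,\lambda_n):\Lambda\to\Z^{n+1}$ such that each $\lambda_i$ is surjective
modulo $r_i$. A Seifert manifold with a base of genus $g$ and coprime invariants $(r_i,b_i)$
corresponds to $\Lambda=\Z+\tau\Z$ and $\lambda_i(j+l\tau)=lb_i$. The Euler number, which is
$\sum b_i/r_i$ up to sign, is allowed to vanish.

Let $V=\C\times\Z^{n+1}$ and $\widetilde V=\C\times(\frac12\Z)^{n+1}$. The class of
$x=(u;m)\in\widetilde V$ modulo $V$ is its \emph{parity}, represented by
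$\delta\in\{0,\frac12\}^{n+1}$. Let $y_0,\dots,y_n$ be the unit vectors of $\Z^{n+1}\subset V$. Let
$K$ be generated by the elements $r_iy_i-y_0$ and $(\omega;-\lambda(\omega))$, $\omega\in\Lambda$.
Put $A=\widetilde V/K$, and let $A_\delta$ be its part of parity $\delta$. This is a union of
cylinders or tori with the holomorphic form $du$. Extending $\lambda$ $\R$-linearly, define the
\emph{height}
$$
h(x)=\sum_{i=0}^n\frac{m_i+\lambda_i(u)}{r_i}.
$$
It is a proper homomorphism $A\to\R$, because $A/\Z y_0$ is compact.

Let $P\subset A$ be the group, and $P_+$ the monoid, generated by the $y_i$. The function
$\chi(m)=1+\sum_i\lfloor m_i/r_i\rfloor$ is well defined on $P$, and $\chi(N)\ge1$ exactly for
$N\in P_+$. Non-zero elements of $P_+$ have positive height.

Put $\Lambda_i=\{\omega\in\Lambda: r_i\mid\lambda_i(\omega)\}$, and let $\sigma_i$ be its
Weierstrass function, so $\sigma_0=\sigma$. Choose $\omega_i\in\Lambda$ with
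$\lambda_i(\omega_i)\equiv1 \bmod r_i$ and $\omega_0=0$. The linear forms $\pi_i(x)=u+m_i\omega_i$
map $K$ into $\Lambda_i$. Define
\begin{gather*}
G(u)=\frac1u\prod_{\omega\in\Lambda\setminus0}
\Big[\Big(1-\frac u\omega\Big)e^{\frac u\omega+\frac{u^2}{2\omega^2}+\frac{u^3}{3\omega^3}}
\Big]^{-\chi(-\lambda(\omega))},\\
\Go(x)=G(u)\,\sigma(u)^g\prod_{i=0}^n\prod_{l=0}^{m_i-1}\sigma_i(u+l\omega_i),\qquad x\in V.
\end{gather*}
The first product converges since its exponents are $O(|\omega|)$. Clearly
\begin{equation}\label{rec}
\Go(x+y_i)=\sigma_i(\pi_i x)\Go(x).
\end{equation}
It follows that $\Go$ has order $g-\chi(N)$ at the points representing $-N$, $N\in P$, and has no
other zeros or poles.

Since $\chi(\lambda(\omega))+\chi(-\lambda(\omega))=2-n+\#\{i\ge1:\omega\in\Lambda_i\}$, we have
$G(u)G(-u)=-\sigma(u)^{n-2}/\prod_{i\ge1}\sigma_i(u)$. Hence, with $|m|=\sum m_i$,
\begin{equation}\label{refl}
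\Go(x)\Go(T-x)=(-1)^{|m|+g+1},\qquad T=(2-2g-n)y_0+y_1+\dots+y_n.
\end{equation}
Together with \eqref{rec} this gives
\begin{equation}\label{vec}
\frac1{\Go(x)\Go(-x)}=\pm\,\sigma(u)^{2-2g-n}\prod_{i=1}^n\sigma_i(\pi_ix).
\end{equation}

A \emph{Seifert elliptic gamma function} is any function $\Gamma=e^{R}\Go$, with $R$ a polynomial in
$(u,m)$ of degree at most three, such that
\begin{equation}\label{inv}
\Gamma(x)\Gamma(T-x)=1.
\end{equation}
One choice is $R=\frac{\pi i}2(|m|+g-1)^2$. We fix $\Gamma$ and put $\gamma=e^{R(0)}$.

A \emph{spin} is a triple $x=(u;m;\psi)$, where $\psi=(\psi^{(1)},\dots,\psi^{(2g)})$ is a vector of
odd elements of a Grassmann algebra. Spins are added componentwise, and $T$ and the elements of $K$
and $P$ have $\psi=0$. Put $\psi^2=\sum_{j=1}^g\psi^{(j)}\psi^{(g+j)}$, and let $\psi\cdot\psi'$ be
the associated symmetric bilinear form. The Berezin integral is normalized so that
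$\delta(\psi)=(\psi^2)^g/g!$ is its delta function. We extend $\Gamma$, and likewise $\Go$, by
$$
\Gamma(u;m;\psi)=\Gamma(u;m)\,e^{\psi^2\zeta(u)}.
$$
Statements about poles refer to the coefficients of the expansion in odd variables. Relations
\eqref{rec}--\eqref{inv} remain true. The pole of $\Gamma$ at $-N$ has order at most $\chi(N)$, so
poles occur only for $N\in P_+$. The pole at $0$ is simple:
\begin{equation}\label{pole}
\Res_{u=0}\Gamma(u;0;\psi)=\gamma\,\delta(\psi).
\end{equation}

For even $k$, and spins $x,t_1,\dots,t_k$ of the same parity, put
\begin{equation}\label{rho}
\rho(x)=\frac{\prod_{a=1}^k\Gamma(t_a\pm x)}{\Gamma(\pm2x)},\qquad
\sum_{a=1}^kt_a=\Big(\frac k2-2\Big)T.
\end{equation}

\begin{lemma}\label{L1}
{\rm(a)} The function $\rho$ is $K$-periodic.

{\rm(b)} For $k=6$ the ratio $\rho/\prod_{a<b}\Gamma(t_a+t_b)$ is invariant under
$(t_1,t_2)\to(t_1+\kappa,t_2-\kappa)$, $\kappa\in K$.

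{\rm(c)} Replacing $\Gamma$ by $\Go$ multiplies $\rho$ by a factor independent of $x$ if $k=4$. If
$k=6$, it multiplies the ratio in {\rm(b)} by a constant depending only on the parity.
\end{lemma}

\begin{proof}
Fix $\kappa\in K$, with continuous component $\omega$, and let first $\psi=0$. The function
$f(x)=\Go(x+\kappa)/\Go(x)$ has no zeros or poles. By \eqref{sig} and \eqref{rec}, each
$f(x+y_i)/f(x)$ is the exponential of an affine function. Next, let $c_\Omega$ be the order of $G$
at $\Omega\in\Lambda$. Summing over large discs and shifting the summation index gives
$$
\Big(\log\frac{G(u+\omega)}{G(u)}\Big)'''
=2\sum_{\Omega\in\Lambda}\frac{c_{\Omega+\omega}-c_\Omega}{(u-\Omega)^3},
$$
because the boundary terms for a disc of radius $\varrho$ are $O(1/\varrho)$. The sigma functions
obey the same formula in terms of their zeros. Hence $(\log f(u;0))'''=0$. Thus
$$
\Gamma(x+\kappa)=e^{\varphi(x+\kappa/2)}\Gamma(x),\qquad \varphi(X)=B(X,X)+\ell(X)+c,
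$$
with $B$ symmetric bilinear and $\ell$ linear, and similarly for $\Go$. Restoring $\psi$ adds a
multiple of $\psi^2$ to $B(X,X)$. By \eqref{inv}, or \eqref{refl}, the exponential of
$\varphi(X)-\varphi(T-X)$ is constant on $V+\kappa/2$. So $L=B(T,\cdot)+\ell$ satisfies $e^{2L}=1$
on $V$.

With $X=x+\kappa/2$, the shift $x\to x+\kappa$ multiplies $\rho$ by the exponential of
$$
\sum_a\big(4B(t_a,X)+2\ell(X)\big)-8\ell(X)=(k-4)L(2X).
$$
This proves (a). In (b), put $X_1=t_1+\kappa/2$ and $X_2=t_2-\kappa/2$. The logarithms of the
multipliers of the numerator and the denominator are $2\varphi(X_1)-2\varphi(X_2)$ and
$$
4\varphi(X_1)-4\varphi(X_2)+2B(X_1-X_2,T-X_1-X_2).
$$
They differ by $2L(X_1-X_2)$, which proves (b).

For (c), write $R(x)+R(T-x)=B'(x,x-T)+\mathrm{const}$ with $B'$ symmetric bilinear. Comparing
\eqref{refl} with \eqref{inv} gives $e^{2B'}=1$ on $V\times V$. The expression
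$Z=\sum_a(R(t_a+x)+R(t_a-x))-R(2x)-R(-2x)$ is independent of $x$ for $k=4$. For $k=6$,
$$
Z-\sum_{a<b}R(t_a+t_b)=2B'(x,x)-\sum_aB'(t_a,t_a)+\mathrm{const}.
$$
Both facts are checked directly when $R$ is a power of a linear form, and follow in general by
linearity. The exponential of the right-hand side is unchanged by $x\to x+w$ and by
$(t_a,t_b)\to(t_a+w,t_b-w)$ for all $w\in V$. So it is constant.
\end{proof}

\section{Seifert elliptic beta integral}

Call $x\in A$ \emph{special} if $2u\in\Lambda$. By \eqref{vec}, the factor $1/\Gamma(\pm2x)$ has poles
only at special points, of order at most $2g-2+n$.

Let $F$ be meromorphic on $A_\delta$. Suppose that its poles and the special points are divided into
\emph{upper} points, with heights bounded below, and \emph{lower} points, with heights bounded above.
A special point $\xi$ is upper if $h(\xi)\ge0$ and lower otherwise. The poles of $\Gamma(t-x)$ are
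upper and those of $\Gamma(t+x)$ are lower. Choose a region $U\subset A_\delta$ with compact boundary
which contains the upper points and all points of large height, and excludes the lower points and all
points of very negative height. The integral
$$
\oint F=\frac1{2\pi i}\int_{\partial U}F\,du
$$
does not depend on this choice.

Let $S_0$ be the finite set of special points $\xi\in A_\delta$ with $0\le h(\xi)<1$. Fix an odd
elliptic function $\vartheta(u)=1/u+O(u)$ with poles only at half-periods, for instance
$-\wp'/(2\wp-2e_1)$. Put $\nabla F(x)=F(x+y_0)-F(x)$, and define the Bernoulli polynomials of the
second kind by
$$
\frac{z(1+z)^c}{\log(1+z)}=\sum_{j\ge0}\beta_j(c)z^j,\qquad \beta_1(c)=c+\tfrac12 .
$$
Our functional is
\begin{equation}\label{I}
I[F]=\int d\psi\Big(\oint F-\sum_{\xi\in S_0}\sum_{j=0}^{3g+n-3}\Res_{x=\xi}\,
\beta_{j+1}\big(-h(\xi)-\psi^2\vartheta(u-u_\xi)\big)\nabla^jF\,du\Big),
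\end{equation}
and we write
$$
\int F(x)\,d\mu(x)=-\frac1{2\gamma}\,I\Big[\frac{F(x)}{\Gamma(\pm2x)}\Big].
$$
For $g=0$, $n\le2$ the sum in \eqref{I} is empty.

\begin{theorem}\label{T1}
Let $t_a=(u_a;m_a;\psi_a)$, $a=1,\dots,6$, be generic spins of the same parity with $\sum t_a=T$.
Then
\begin{equation}\label{betaint}
\int\prod_{a=1}^6\Gamma(t_a\pm x)\,d\mu(x)=\prod_{1\le a<b\le6}\Gamma(t_a+t_b).
\end{equation}
For four generic spins with zero sum the analogous integral vanishes.
\end{theorem}

We first compute $I[\rho]$ by residues, for $k=4,6$. By Lemma \ref{L1}(c) we may use $\Go$ for this.
With $z=\pi_i(x)$ and $p_a=\pi_i(t_a)$, formula \eqref{rec} gives, for arbitrary $t_a$,
\begin{equation}\label{ratio}
\frac{\rho(x+y_i)}{\rho(x)}=\frac{\sigma_i(2z+2\omega_i)}{\sigma_i(2z)}
\prod_a\frac{\sigma_i(p_a+z)}{\sigma_i(p_a-z-\omega_i)}.
\end{equation}
In particular,
$$
\rho(x+y_0)=Q(u)\rho(x),\qquad Q(u)=\prod_a\frac{\sigma(u_a+u)}{\sigma(u_a-u)}.
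$$
Since $\sum u_a=0$, the function $Q$ is elliptic. By \eqref{Psi} with $p_a=u_a$, the zeros of $1-Q$
are simple. They are the four half-periods and, for $k=6$, two Bethe roots $\pm v$.

\begin{lemma}\label{L2}
For generic $u_a$,
\begin{equation}\label{bethe}
I[\rho]=-\int d\psi\sum_{x\in A_\delta/\Z y_0,\ u\equiv\pm v}\frac{\rho(x)}{Q'(u)},
\end{equation}
where the sum is empty for $k=4$.
\end{lemma}

\begin{proof}
The function $f=\rho/(1-Q)$ satisfies $f(x)-f(x+y_0)=\rho(x)$. Hence
$$
\oint\rho=\sum_x\big(1_U(x)-1_U(x-y_0)\big)\Res_xf .
$$
At $u\equiv u_a$ the function $Q$ has a pole, and at $u\equiv-u_a$ it has a zero. In both cases a
pole of $f$ at $x$ forces poles of $\rho$ at $x$ and at $x-y_0$. These are both upper or both lower,
so $x$ does not contribute. At the Bethe roots the residues are $y_0$-periodic, and the coefficients
add up to $1$ along each orbit. This gives the right-hand side of \eqref{bethe}. The special points
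contribute $\sum_{\xi\in S_0}\Res_\xi f$, and we must show that this equals the double sum in
\eqref{I} after integration over $\psi$.

Near $\xi$ put $\varepsilon=u-u_\xi$, $W=\log Q$ and $c=h(\xi)+\psi^2\vartheta(\varepsilon)$. The
function $W$ is odd in $\varepsilon$ and has a simple zero. We have
$$
\frac1{1-Q}=\sum_{j\ge0}\beta_{j+1}(-c)(Q-1)^j-\frac{e^{-cW}}W,\qquad (Q-1)^j\rho=\nabla^j\rho .
$$
The pole of $\rho$ has order at most $2g-2+n$, and that of $\beta_{j+1}(-c)$ at most $g$. So the
terms with $j>3g+n-3$ have no residue. It now suffices to prove that, for each half-period $u_0$,
\begin{equation}\label{claim}
\int d\psi\sum_{\xi\in S_0,\ u_\xi\equiv u_0}\rho(\xi+\varepsilon)\,e^{-cW}=O(\varepsilon^2).
\end{equation}

We represent the points $\xi$ as $(u_0;m)$. The dependence of the summand on odd variables is then
the same for all $\xi$. Apart from regular factors free of $\psi$, it is the exponential of
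$$
\psi^2\,(W'-\vartheta W)+2\sum_a\psi\cdot\psi_a\big(\zeta(u_a+u)-\zeta(u_a-u)\big).
$$
The first coefficient is $O(\varepsilon^2)$. The second term is $O(\varepsilon)$, by \eqref{sig} and
$\sum\psi_a=0$. Therefore the Berezin integral is $O(\varepsilon^{2g})$.

The remaining factor is the sum of $\rho(u;m)e^{-h(\xi)W}$ with all odd variables set to zero. Its
terms are invariant under $y_0$, so we may take $m_0=\delta_0$ and sum over each
$m_i\in\delta_i+\Z$, $i\ge1$, modulo $r_i$. By \eqref{vec} and \eqref{ratio}, the sum equals
$$
O(\varepsilon^{2-2g-n})\cdot\prod_{i=1}^n\ \sum_{m\bmod r_i}f_i(m;u)\,e^{-mW/r_i},
$$
where, with $p_a'=\pi_i(t_a)-\omega_i/2$,
$$
f_i(m;u)=\sigma_i(2u+2m\omega_i)\prod_{l=\delta_i}^{m-1}c_i\big(u+(l+\tfrac12)\omega_i\big),\qquad
c_i(z)=\prod_a\frac{\sigma_i(p_a'+z)}{\sigma_i(p'_a-z)} .
$$
We claim that each of the $n$ sums vanishes at $\varepsilon=0$. This will give the total order
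$2g+(2-2g-n)+n=2$ required in \eqref{claim}.

By Lemma \ref{L1}(a), $f_i(m+r_i;u)=Q(u)f_i(m;u)$, so $f_i(m;u_0)$ is $r_i$-periodic. Choose
$m_*\in\Z$ with $\Omega=2u_0+m_*\omega_i\in\Lambda_i$, and let $H$ be its quasi-period for
$\sigma_i$. Since $\sum p_a'=-2\omega_i$ and $k$ is even, \eqref{sig} gives
$$
c_i(z)c_i(\Omega-z)=e^{-4H\omega_i},\qquad c_i(\Omega/2)=e^{-2H\omega_i}.
$$
Let $m'=m_*-m\ge m$. Pairing $l$ with $m_*-1-l$ shows that the product over $m\le l<m'$ equals
$e^{-2H\omega_i(m'-m)}$. On the other hand,
$$
\sigma_i(2u_0+2m'\omega_i)=-e^{2H\omega_i(m'-m)}\sigma_i(2u_0+2m\omega_i).
$$
Thus $f_i(m_*-m;u_0)=-f_i(m;u_0)$, and the sum over a period vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The statement for four spins is Lemma \ref{L2}. For six spins put
$J=I[\rho]/\prod_{a<b}\Gamma(t_a+t_b)$. We must show that $J=-2\gamma$.

\emph{Step 1: singularities.} For fixed discrete components, $I[\rho]$ is meromorphic in the $u_a$.
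Indeed, locally it is an integral over a fixed contour plus finitely many residues. It is holomorphic
unless an upper point meets a lower one, or a pole of the numerator of $\rho$ meets one of the finitely
many special points used in \eqref{I}.

Let $t_1+t_2=(\varepsilon;0;\psi_1+\psi_2)$ with $\varepsilon\to0$, the other parameters being generic.
The poles $t_1+N$ and $-t_2-N'$, with $N,N'\in P_+$, collide only if $N=N'=0$. The same holds with
$t_1$ and $t_2$ exchanged. So, up to holomorphic terms, $I[\rho]$ is the sum of the residues at $t_1$
and $t_2$. By \eqref{pole}, the first of them is
$$
-\gamma\,\Gamma(t_1+t_2)\frac{\Gamma(t_2-t_1)}{\Gamma(-2t_1)}\prod_{a\ge3}\Gamma(t_a\pm t_1).
$$
In the polar part we may put $t_2=-t_1$ in all factors except $\Gamma(t_1+t_2)$. Then
$t_3+\dots+t_6=T$, and $\prod_{3\le a<b}\Gamma(t_a+t_b)=1$ by \eqref{inv}. Hence
\begin{equation}\label{pinch}
I[\rho]+2\gamma\prod_{a<b}\Gamma(t_a+t_b)\quad\text{is regular at }\varepsilon=0,
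\end{equation}
while the product itself has a pole there. It remains to prove that $J$ is constant on each parity
class. By Lemma \ref{L1}(c), we may use $\Go$ from now on.

\emph{Step 2: difference equations for $g=0$.} Let $\sum t_a=T-y_i$, and let $\rho'$ be the
corresponding unbalanced integrand. Put $z=\pi_i(x)$ and $p_a=\pi_i(t_a)$, so that $\sum p_a=0$.
Replacing $t_a$ by $t_a+y_i$ gives the balanced integrand $\rho_a=\rho'\sigma_i(p_a\pm z)$. It also
multiplies the right-hand side of \eqref{betaint} by $\Psi(p_a)$, where $\Psi$ is \eqref{Psi} for the
lattice $\Lambda_i$. Put
$$
F(x)=\rho'(x)\frac{\prod_a\sigma_i(p_a-z)}{\sigma_i(2z)} .
$$
By \eqref{ratio} and \eqref{interp},
$$
\sigma_i(p_1\pm p_2)\big(F(x+y_i)-F(x)\big)=\Psi(p_2)\rho_1(x)-\Psi(p_1)\rho_2(x).
$$
The quotient $F/\rho_1$ is an elliptic function of $z$ for $\Lambda_i$. So $F$ is $K$-periodic and
satisfies $F(x+y_0)=QF(x)$, and it is regular at the Bethe roots. The sum in \eqref{bethe} is
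invariant under $x\to x+y_i$, so it annihilates the left-hand side. Therefore $J$ is invariant under
$(t_1,t_2)\to(t_1+y_i,t_2-y_i)$, and likewise for every other pair of parameters.

\emph{Step 3: $J$ is constant for $g=0$.} By Step 2 and Lemma \ref{L1}(b), $J$ is a meromorphic
function on the torus $\{(u_a)\in(\C/\Lambda)^6:\sum u_a=0\}$. Its poles can lie only on the divisors
$u_a+u_b=0$, $a<b$, and $2u_a=0$. On the former $J$ is regular by \eqref{pinch}. A generic point of
the latter can be represented with $h(t_a)$ very large. Then the poles of $\Gamma(t_a-x)$ meet only
upper points, those of $\Gamma(t_a+x)$ meet only lower points, and none of them meets a special point
used in \eqref{I}. So $J$ is regular there too, and hence it is constant.

\emph{Step 4: arbitrary $g$.} Let $\rho_0$ be the genus zero integrand with the parameters
$t_1+2gy_0,t_2,\dots,t_6$. It is balanced and has the same $Q$. We have
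\begin{gather*}
\rho=\rho_0\Big(\frac{\prod_a\sigma(u_a\pm u)}{\sigma(\pm2u)\,\sigma(u_1\pm u)^2}\Big)^ge^{\mathcal E},\\
\mathcal E=\sum_a\big((\psi_a+\psi)^2\zeta(u_a+u)+(\psi_a-\psi)^2\zeta(u_a-u)\big).
\end{gather*}
The right-hand side of \eqref{betaint} is its genus zero value multiplied by
$$
\Big(\frac{\Delta}{\prod_{b\ne1}\sigma(u_1+u_b)^2}\Big)^ge^{\mathcal E'},\qquad
\Delta=\prod_{a<b}\sigma(u_a+u_b),\quad \mathcal E'=\sum_{a<b}(\psi_a+\psi_b)^2\zeta(u_a+u_b).
$$
Put $\Pi=\prod_a\sigma(u_a+v)=\prod_a\sigma(u_a-v)$. Evaluating $\Psi(u)=C\sigma(u\pm v)$ at $u_a$,
and differentiating it at $v$, gives
\begin{equation}\label{CP}
C\sigma(u_a\pm v)=\prod_{b\ne a}\sigma(u_a+u_b),\qquad \Pi\,Q'(v)=C\sigma(2v)^2 .
\end{equation}
The product of the first relations is $C^6\Pi^2=\Delta^2$. Therefore
\begin{equation}\label{handle}
Q'(v)\,\frac{\prod_a\sigma(u_a\pm v)}{\sigma(\pm2v)\,\sigma(u_1\pm v)^2}
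=\frac{-C^3\Pi}{\prod_{b\ne1}\sigma(u_1+u_b)^2}=\frac{\pm\Delta}{\prod_{b\ne1}\sigma(u_1+u_b)^2}.
\end{equation}

Now replace $\psi_a,\psi$ in $\mathcal E$ and $\mathcal E'$ by complex numbers $w_a,w$ with
$\sum w_a=0$, and put $u=v$. Let a dot denote the derivative in the direction $\dot u_a=w_a$. The
coefficient of $w^2$ in $\mathcal E$ is $Q'(v)$. Differentiating $Q(v)=1$ shows that
$\partial\mathcal E/\partial w=0$ at $w=\dot v$. By this and \eqref{CP}, the value of $\mathcal E$
at $w=\dot v$ is
$$
\sum_aw_a\big(\log\sigma(u_a\pm v)\big)^{\textstyle\cdot}
=\sum_aw_a\Big(\sum_{b\ne a}(w_a+w_b)\zeta(u_a+u_b)-\frac{\dot C}C\Big)=\mathcal E'.
$$
So $\mathcal E=Q'(v)(w-\dot v)^2+\mathcal E'$. This is an identity of quadratic forms, and hence it
also holds for $\psi_a,\psi$. It gives $\int d\psi\,e^{\mathcal E}=Q'(v)^ge^{\mathcal E'}$ at $u=\pm v$.

By \eqref{bethe} and \eqref{handle}, $J$ equals the genus zero constant up to a sign which depends
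only on the $u_a$. Being meromorphic in the $u_a$, it is constant.
\end{proof}

By continuity, both statements of Theorem \ref{T1} persist wherever the integrals are defined. We now
give three examples. To recognize a Seifert gamma function, it suffices to check \eqref{inv}, the
divisor, the relations \eqref{rec} up to exponentials of quadratic polynomials, and that the
restriction to $m=0$ has order at most three. The quotient by $\Go$ is then the exponential of a
cubic polynomial.

\emph{The rarefied case.} The gamma function of \cite{S} depends on $(u,m)\in\C\times\Z/r\Z$ and on
two bases $p=e^{2\pi i\tau_1}$, $q=e^{2\pi i\tau_2}$. Suppose that $p^a=q^b$ for some positive
integers $a,b$. In $\C/\Z\times\Z/r\Z$ take $y_1=(\tau_1,-1)$ and $y_2=(\tau_2,1)$. They generate a
discrete group $P$ with one defining relation $r_1y_1=r_2y_2$. Take $g=0$, $n=2$,
$\Lambda=\{u:(u,0)\in P\}$, and let $\lambda$ lift the map $\Lambda\to P$. One may choose
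$\omega_1=\omega_2=\tau_1+\tau_2$. The recurrences and the inversion relation in \cite[Section 2]{S}
show that the function used there is a Seifert gamma function, with
$\gamma^{-1}=-2\pi i(p^r;p^r)_\infty(q^r;q^r)_\infty$. Then $\mu$ is the measure of \cite{S}, and
\eqref{betaint} is the rarefied beta integral for both parities of $m$. Such pairs $(p,q)$ are dense,
so general bases follow by continuity.

\emph{Brieskorn spheres.} Let $g=0$, let $r_1,r_2,r_3$ be pairwise coprime, and let
$\sum b_i/r_i=1/d$ with $d=r_1r_2r_3$. Put $q=e^{2\pi i\tau}$ and $q_i=q^{d/r_i}$. Then
$A_0=\C^\times$, with $y_i$ corresponding to $q_i$, and one may take
$$
\Gamma(z)=\prod_{l=0}^{r_3-1}\ \prod_{j,j'\ge0}
\frac{1-z^{-1}q_1^{j+1}q_2^{j'+1}q_3^{-l}}{1-zq_1^jq_2^{j'}q_3^l}.
$$
In multiplicative notation, let $\prod_at_a=q_1q_2q_3q^{-d}$ and
$\rho=\prod_a\Gamma(t_az^{\pm1})/\Gamma(z^{\pm2})$. Theorem \ref{T1} reads
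$$
\oint\frac{\rho\,dz}{2\pi iz}-\sum_{j=0}^{2d-1}\sum_\pm\frac{d-j}{2d}\Res_{z=\pm q^{j/2}}\frac\rho z
=2\lim_{z\to1}\big((1-z)\Gamma(z)\big)\prod_{a<b}\Gamma(t_at_b).
$$
The contour encloses the poles of $\Gamma(t_a/z)$ and the points $\pm q^{j/2}$ with $j\ge0$.

\emph{The three-torus.} Here $g=1$, $n=0$, $\lambda=0$ and $\Go(u;m)=\sigma(u)^m$. Take $\gamma=1$ and
$t_a=(u_a;0;0)$, so that $\int d\psi\,\rho=Q^{m-1}Q'$. The contour integral in \eqref{I} gives $-6$
and the four special points give $+4$. The total is $-2$, as required. So the residues in \eqref{I}
cannot be omitted.

\section{The Seifert elliptic Bailey lemma}

In general the contours cannot be taken independent of each other, and they may be disconnected. We
therefore need a rule for changing the order of integration.

A \emph{wall} in the variables $x_1,\dots,x_k$ is an expression $\alpha\cdot x+c$ with
$\alpha\in\Z^k\setminus0$ and $c\in A$. We identify it with its zero set, but remember its sign. An
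\emph{arrangement} is a set of walls in which $\alpha$ takes finitely many values, and $c$ lies in
finitely many cosets of $P$ and has height bounded below. In the integral over $x_j$, the points of a
wall are lower if $\alpha_j>0$ and upper if $\alpha_j<0$. This agrees with our convention for
$\Gamma(\alpha\cdot x+c)$, whose poles lie on the walls $\alpha\cdot x+c+N$, $N\in P_+$. The special
points of each variable are always included among the walls.

To \emph{eliminate} $x_j$, we keep the walls with $\alpha_j=0$, and for each pair with
$\alpha_j>0>\alpha_j'$ we form
$$
|\alpha'_j|(\alpha\cdot x+c)+\alpha_j(\alpha'\cdot x+c').
$$
The finitely many special points used in \eqref{I} are paired with non-special walls under both
signs. Non-zero constants are discarded. An order of the variables is \emph{admissible} if their
successive elimination never produces the constant $0$. As in Step 1 above, the integral over $x_j$
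is then meromorphic, with poles on the eliminated arrangement. So the iterated integral is defined.

Write $[c]$ for the continuous component of $c$ modulo $\Q\Lambda$.

\begin{lemma}\label{L3}
Let $F$ be meromorphic, with poles on an arrangement. Then its iterated integrals \eqref{I} in all
admissible orders coincide.

Suppose that the non-special walls have the form $\pm x_i\pm x_j+c$ with $[c]\in\mathcal S$, or
$\pm x_i+c$ with $[c]\in\mathcal C$. Then every order is admissible, provided that
\begin{equation}\label{GP}
\begin{gathered}
\text{no non-trivial combination, with coefficients in $\Z_{\ge0}$, of elements}\\
\text{of $\mathcal S$ and of at most two elements of $\mathcal C$ is zero.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
A residue at a special point is the difference of the two contour integrals in which this point is
upper and lower. So \eqref{I} is a finite combination of functionals $\int d\psi\oint wF$, where $w$
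has only special poles and at most one special point is relabelled. It is enough to prove the first
statement for $\oint$.

Let $x_k,\dots,x_1$ be an admissible order, and let $D\ge1$. We claim that there is a smooth map
$\Phi=(\Phi_1,\dots,\Phi_k)$ to $\R^k$, with $\Phi_j$ depending only on $x_1,\dots,x_j$, such that
\begin{equation}\label{Phi}
\Phi_j-h(x_j)\ \text{is bounded},\qquad \alpha\cdot\Phi<-D\ \text{on each wall }\alpha\cdot x+c,
\end{equation}
including the walls produced by elimination. By induction, choose $\Phi_1,\dots,\Phi_{k-1}$ for the
eliminated arrangement, with a much larger $D$. At a given point, each wall through it with
$\alpha_k\ne0$ imposes an upper or a lower bound on $\Phi_k$. These bounds are compatible, by the
inequalities for the combined walls. On all walls $\sum_j\alpha_jh(x_j)=-h(c)$ is bounded above, so the
bounds can be met at a uniformly bounded distance from $h(x_k)$. The same value of $\Phi_k$ works near
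the given point, and a partition of unity proves the claim.

Let $\nu$ be a smooth function on $\R$ with integral $1$. Take its support so small that
$|\alpha\cdot y|<1$ on $(\operatorname{supp}\nu)^k$ for all $\alpha$ that occur. Consider
\begin{equation}\label{sym}
\frac1{(2\pi i)^k}\int F\,\prod_{j=1}^k\nu(\Phi_j)\,du_j\wedge d\Phi_j .
\end{equation}
The integrand has compact support disjoint from the walls. Fix $x_1,\dots,x_{k-1}$ in its support.
Then $\Phi_k$ lies above $\operatorname{supp}\nu$ at the upper points and below it at the lower
points. By Stokes' theorem, the integral over $x_k$ is $\oint$. Continuing in this way, we see that
\eqref{sym} is the iterated integral.

The two-forms in \eqref{sym} commute, and the conditions \eqref{Phi} for the original arrangement are
convex. The maps $\Phi$ for two admissible orders are therefore joined by a linear homotopy, along
which the support stays compact and off the walls. By Stokes' theorem again, \eqref{sym} does not
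change.

For the second statement, note that by induction each non-special wall obtained by elimination
involves at most two variables. Its class $[c]$ is a non-trivial non-negative combination of elements
of $\mathcal S$ and, only for walls in one variable, of at most one element of $\mathcal C$. So each
constant is either non-zero by \eqref{GP}, or the difference of two distinct special points.
\end{proof}

Put $\eta=T/2$, and for spins with suitable parities define
$$
E_s(x,y)=\Gamma(s\pm x\pm y),\qquad W_s=\frac{E_s}{\Gamma(2s)},\qquad D_s=E_{\eta-s}.
$$
By \eqref{inv}, $D_sD_{-s}=1$. Theorem \ref{T1} with the parameters $s_j\pm x_j$ states that
\begin{equation}\label{STR}
\int\prod_{j=1}^3W_{s_j}(x_j,y)\,d\mu(y)=\prod_{j<l}E_{s_j+s_l}(x_j,x_l),\qquad s_1+s_2+s_3=\eta .
\end{equation}
The Bailey operators, with $w$ a fixed auxiliary spin, are
$$
[M(t)f](x)=\int W_t(x,z)f(z)\,d\mu(z),\qquad [D(s)f](x)=D_s(w,x)f(x).
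$$
Parities are always chosen so that the arguments of $\Gamma$ lie in $V$.

Let $\mathcal F_t$ consist of the even meromorphic functions $f$ of one spin with the following two
properties. First, $f(z)/E_{-t}(x,z)$ is $K$-periodic in $z$; by Lemma \ref{L1}(a) this does not
depend on $x$. Second, the non-special poles of $f$ lie on a symmetric arrangement of walls $\pm z+c$,
whose classes $[c]$ satisfy \eqref{GP} with $\mathcal S=\{[t]\}$. Lemma \ref{L1}(a) shows that all
integrands below are $K$-periodic. We call $(\alpha,\beta)$ a \emph{Bailey pair} with respect to $t$
if $\alpha\in\mathcal F_t$ and $\beta=M(t)\alpha$.

\begin{theorem}\label{T2}
Let $f\in\mathcal F_t$, and let $s,w$ be generic. Then
\begin{gather}
M(s)D(s+t)M(t)f=D(t)M(s+t)D(s)f,\label{MDM}\\
M(-t)M(t)f=f.\label{MM}
\end{gather}
If $(\alpha,\beta)$ is a Bailey pair with respect to $t$, then
$$
\alpha'=D(s)\alpha,\qquad \beta'=D(-t)M(s)D(s+t)\beta
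$$
is a Bailey pair with respect to $s+t$.
\end{theorem}

\begin{proof}
At a generic point $x$, the left-hand side of \eqref{MDM} is the iterated integral of
$W_s(x,y)D_{s+t}(w,y)W_t(y,z)f(z)$ over $z$ and then $y$. Here $\mathcal S=\{[t]\}$, and $\mathcal C$
consists of the classes of $f$ together with $[s\pm x]$ and $[-s-t\pm w]$. Condition \eqref{GP} holds
for generic $s,x,w$, so we may integrate over $y$ first. By \eqref{STR} and \eqref{inv},
$$
\int W_s(x,y)D_{s+t}(w,y)W_t(y,z)\,d\mu(y)=D_t(w,x)W_{s+t}(x,z)D_s(w,z).
$$
The walls of the right-hand side are among those obtained by eliminating $y$. This proves \eqref{MDM}.

The function $D(s)\alpha$ has the additional classes $[-s\pm w]$. For generic $s,w$ it therefore lies
in $\mathcal F_{s+t}$. The last statement of the theorem now follows from \eqref{MDM} and
$D(-t)D(t)=1$.

To prove \eqref{MM}, we relabel two poles. Let $\phi$ be even and regular at a generic point $c$. Let
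$\int'$ denote the integral in which the labels of the poles $\pm c$ of $\Gamma(c\pm y)$ are exchanged.
By \eqref{pole},
\begin{equation}\label{flip}
\Big(\int-\int'\Big)\Gamma(c\pm y)\phi(y)\,d\mu(y)=\frac{\phi(c)}{\Gamma(-2c)} .
\end{equation}
With $c=x-t$ this gives
\begin{equation}\label{flip2}
\Big(\int-\int'\Big)W_{-t}(x,y)\phi(y)\,d\mu(y)=\Theta\,\phi(x-t),\qquad
\Theta=\frac{\Gamma(-2x)}{\Gamma(2t-2x)} .
\end{equation}

Consider $F=W_{-t}(x,y)W_t(y,z)f(z)$ for generic $x$, with the poles $y=\pm(x-t)$ relabelled. The
order in which $z$ is eliminated first is admissible, by the definition of $\mathcal F_t$. If $y$ is
eliminated first, the walls which involve $x$ are
$$
\pm z+x+N\ \ (N\in P_+\setminus0),\qquad \pm z-x+N,\quad \pm z+2t-x+N\ \ (N\in P_+).
$$
The constants formed from the first two families and free of $x$ have positive height. All other
constants are non-zero by the definition of $\mathcal F_t$ and the choice of $x$. So this order is
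admissible too.

By the second statement of Theorem \ref{T1}, $\int W_{-t}(x,y)W_t(y,z)\,d\mu(y)=0$. Hence
\eqref{flip2} gives $\int'F\,d\mu(y)=-\Theta\,W_t(x-t,z)f(z)$, where
$$
W_t(x-t,z)=\frac{\Gamma(x\pm z)\Gamma(2t-x\pm z)}{\Gamma(2t)} .
$$
In the subsequent integral over $z$, the poles $z=\pm x$ lie on the walls $\pm z-x$. So their labels
are the opposite of the standard ones, and all other poles have the standard labels. Apply
\eqref{flip2} to $\phi=M(t)f$, then Lemma \ref{L3}, and then \eqref{flip} with $c=x$. We obtain
\begin{align*}
[M(-t)M(t)f](x)&=\Theta\Big(\int-\int'\Big)W_t(x-t,z)f(z)\,d\mu(z)\\
&=\Theta\,\frac{\Gamma(2t-2x)}{\Gamma(-2x)}f(x)=f(x).\qedhere
\end{align*}
\end{proof}

For generic $t_1,\dots,t_4$ with $2t+\sum t_a=T$, Theorem \ref{T1} supplies the Bailey pair
$$
\alpha(z)=\prod_{a=1}^4\Gamma(t_a\pm z),\qquad
\beta(x)=\prod_{a=1}^4\Gamma(t+t_a\pm x)\prod_{a<b\le4}\Gamma(t_a+t_b).
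$$
Theorem \ref{T2} generates an infinite chain from it.

\section{Connection to lattice spin systems}

Place spins at the vertices of a square lattice and sum over each of them with $\mu$. Give horizontal
edges the weight $D_s$ and vertical edges the weight $D_{\eta-s}$. Then \eqref{STR} takes the usual
form of the star-triangle relation,
\begin{multline*}
\int D_{\eta-s}(x,y)D_{s+t}(w,y)D_{\eta-t}(z,y)\,d\mu(y)\\
=\frac{\Gamma(2s)\Gamma(2t)}{\Gamma(2s+2t)}\,D_t(w,x)D_{\eta-s-t}(x,z)D_s(w,z).
\end{multline*}
We do not claim that these weights are positive.

For the Yang-Baxter equation we need the partition function of a triangle of spins $z_1,z_2,z_3$, each
joined to two fixed spins $X_j,X_j'$. Let
$$
s_1+s_2+s_3=\eta,\qquad s_j+l_j+l_j'=\eta,
$$
with $s_1,s_2,l_1,l_2,l_3$ and the fixed spins generic. Put
\begin{equation}\label{tri}
Z=\int\prod_{i<j}E_{s_i+s_j}(z_i,z_j)\prod_{j=1}^3E_{l_j}(z_j,X_j)E_{l'_j}(z_j,X'_j)\,d\mu(z_j).
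\end{equation}
Condition \eqref{GP} fails here, because the three inner parameters add up to $T$. So the contours
must be specified.

We integrate first over any one spin, say $z_1$. This creates poles on the walls
$\pm z_2\pm z_3+2s_1+s_2+s_3+N$. The next lemma shows that they are cancelled by the factor
$E_{s_2+s_3}(z_2,z_3)$, apart from those which are poles of that factor itself. The two remaining
integrals are taken with respect to the poles which are actually present.

\begin{lemma}\label{L4}
After the integration over $z_1$, the non-special poles of the integrand of \eqref{tri} lie on the
walls of the remaining factors $E$ and on the walls
\begin{equation}\label{walls}
\pm z_j\pm X_1+s_j+s_1+l_1+N,\qquad \pm z_j\pm X'_1+s_j+s_1+l'_1+N,
\end{equation}
where $j=2,3$ and $N\in P_+$. Both orders of $z_2,z_3$ are admissible for this arrangement. Whichever
spin is integrated first,
\begin{equation}\label{hex}
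Z=\prod_{j=1}^3\Gamma(2l_j)\Gamma(2l_j')E_{l_j+l_j'}(X_j,X_j')
\int\prod_{j=1}^3D_{l'_j}(X_j,y)D_{l_j}(X'_j,y)\,d\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{STR}, the triangle equals $\int\prod_jW_{s_j}(z_j,y)\,d\mu(y)$. For generic fixed $z_2,z_3$,
the integral over $y$ and $z_1$ satisfies \eqref{GP} with $\mathcal S=\{[s_1]\}$. So we may integrate
over $z_1$ first, using
\begin{multline}\label{leaf}
\int W_{s_j}(z_j,y)E_{l_j}(z_j,X_j)E_{l'_j}(z_j,X'_j)\,d\mu(z_j)\\
=\Gamma(2l_j)\Gamma(2l_j')E_{l_j+l_j'}(X_j,X_j')D_{l'_j}(X_j,y)D_{l_j}(X'_j,y),
\end{multline}
which is again \eqref{STR}. Thus the $z_1$-integral multiplied by $E_{s_2+s_3}(z_2,z_3)$ is, up to a
factor free of $z_2,z_3$,
\begin{equation}\label{star}
\int D_{l_1'}(X_1,y)D_{l_1}(X_1',y)W_{s_2}(z_2,y)W_{s_3}(z_3,y)\,d\mu(y).
\end{equation}
Eliminating $y$ shows that its poles lie on the walls of $E_{s_2+s_3}(z_2,z_3)$, on the walls
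\eqref{walls}, or at points with $[z_j]=\pm[s_j]$. The last kind does not occur, since the original
$z_1$-integral has no such poles.

Now insert \eqref{star} into \eqref{tri}. The integral over $y,z_2,z_3$ has
$\mathcal S=\{[s_2],[s_3]\}$. Its six legs end at distinct generic spins, and the parameter of each
leg is independent of $s_2,s_3$. So \eqref{GP} holds and all orders are admissible. The arrangement in
the statement is contained in the one obtained by eliminating $y$. By Lemma \ref{L3} we may integrate
over $z_2$ and $z_3$ first, and \eqref{leaf} gives \eqref{hex}. The result is symmetric in the three
indices.
\end{proof}

\section{The Yang-Baxter equation}

Take six spins $a_1,\dots,a_6$ as parameters, and write $a_{jk}=a_j-a_k$, $D_{jk}=D_{a_{jk}}$ and
$W_{jk}=W_{a_{jk}}$. Following the factorization used in \cite{DS,S}, let
$\mathrm R(a_j,a_k|a_l,a_m)$ be the operator on functions of two spins whose kernel with respect to
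$\mu$ is
\begin{equation}\label{R}
\mathrm R^{jk|lm}(x_1,x_2;z_1,z_2)=D_{jm}(x_1,x_2)\,W_{jl}(x_1,z_1)\,W_{km}(x_2,z_2)\,D_{kl}(z_1,z_2).
\end{equation}
As usual, $\mathrm R_{12}$ and $\mathrm R_{23}$ act on the first and the last two of three spins.

\begin{theorem}\label{T3}
For generic $a_1,\dots,a_6$, the equation
\begin{multline}\label{YBE}
\mathrm R_{23}(a_1,a_2|a_3,a_4)\,\mathrm R_{12}(a_1,a_2|a_5,a_6)\,\mathrm R_{23}(a_3,a_4|a_5,a_6)\\
=\mathrm R_{12}(a_3,a_4|a_5,a_6)\,\mathrm R_{23}(a_1,a_2|a_5,a_6)\,\mathrm R_{12}(a_1,a_2|a_3,a_4)
\end{multline}
holds as an identity of meromorphic kernels, the triple integrals being taken as in Lemma \ref{L4}.
Both kernels are equal to
\begin{multline}\label{common}
D_{36}(x_1,x_2)D_{14}(x_2,x_3)W_{15}(x_1,w_1)W_{26}(x_3,w_3)D_{23}(w_1,w_2)D_{45}(w_2,w_3)\\
\times\int D_{13}(x_1,y)W_{16}(x_2,y)D_{46}(x_3,y)D_{35}(w_1,y)W_{25}(w_2,y)D_{24}(w_3,y)\,d\mu(y).
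\end{multline}
\end{theorem}

\begin{proof}
The two kernels are the integrals over $z_1,z_2,z_3$ of
\begin{gather*}
\mathrm R^{12|34}(x_2,x_3;z_1,z_2)\,\mathrm R^{12|56}(x_1,z_1;w_1,z_3)\,
\mathrm R^{34|56}(z_3,z_2;w_2,w_3),\\
\mathrm R^{34|56}(x_1,x_2;z_2,z_1)\,\mathrm R^{12|56}(z_1,x_3;z_3,w_3)\,
\mathrm R^{12|34}(z_2,z_3;w_1,w_2).
\end{gather*}
Each is an instance of \eqref{tri}, with the following data.
$$
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{left-hand side}}&\multicolumn{3}{c}{\text{right-hand side}}\\
j&s_j&(l_j,X_j)&(l_j',X_j')&s_j&(l_j,X_j)&(l'_j,X'_j)\\ \hline
1&a_{36}&(a_{13},x_2)&(\eta-a_{16},x_1)&a_{14}&(a_{46},x_2)&(\eta-a_{16},x_3)\\
2&\eta-a_{26}&(a_{24},x_3)&(a_{46},w_3)&\eta-a_{15}&(a_{35},x_1)&(a_{13},w_1)\\
3&a_{23}&(a_{35},w_2)&(\eta-a_{25},w_1)&a_{45}&(a_{24},w_2)&(\eta-a_{25},w_3)
\end{array}
$$
In both cases $s_1,s_2,l_1,l_2,l_3$ are independent, so Lemma \ref{L4} applies. The factors outside
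\eqref{tri} are
\begin{gather*}
D_{14}(x_2,x_3)W_{15}(x_1,w_1)D_{45}(w_2,w_3)/\Gamma(2a_{26})\quad\text{on the left},\\
D_{36}(x_1,x_2)W_{26}(x_3,w_3)D_{23}(w_1,w_2)/\Gamma(2a_{15})\quad\text{on the right},
\end{gather*}
each divided by $\Gamma(2a_{13})\Gamma(2a_{24})\Gamma(2a_{35})\Gamma(2a_{46})$. Substituting
\eqref{hex} and using $\Gamma(T-2a)=1/\Gamma(2a)$, we obtain \eqref{common} on both sides.
\end{proof}

The kernel \eqref{R} depends only on differences of the parameters. So the half-sums
$(a_{2j-1}+a_{2j})/2$ serve as spectral parameters, and multiplying $\mathrm R_{12}$ by the
transposition of its two spins brings \eqref{YBE} to the standard difference form. For the rarefied
data of Section 3, the operators $M$, $D$ and $\mathrm R$ reduce to those of \cite{S}. We have
considered rank one only. An extension to other root systems would require a multivariate version of
the residue terms in \eqref{I}.

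\end{document}
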